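\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newcommand{\db}{\bar\partial}
\newcommand{\D}{\mathbb D}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Sharp Bounded Point Evaluation Estimates For Modules With Smooth Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a compact plane set and let $F_1,\dots,F_N$ be functions of class $C^N$ near $K$ whose Wronskian $\det[\db^iF_j]$ has no zeros on $K$. Let $\mathcal P$ be the analytic polynomials and $\gamma$ the analytic capacity. We prove that $\lambda$ is an analytic bounded point evaluation for $\mathcal P+\sum\mathcal PF_j$ in $L^t(dA|_K)$, and for $R(K)+\sum\mathcal PF_j$ in $C(K)$, as soon as $\gamma(B(\lambda,\delta)\setminus K)<\delta/4$ for one radius $\delta$. The constant $1/4$ is the best possible for every $N$, and $C^N$ cannot be weakened to $C^{N-1,1}$. For smoother generators the Wronskian may have zeros of finite order. We deduce that the closure of $R(K)+\sum\mathcal PF_j$ contains $A(K)$ exactly when $A(K)=R(K)$, which answers a question of Yang. For real analytic generators this needs no condition on the Wronskian. For $C^\infty$ generators some condition is needed: on every $K$, two suitable ones give a module whose closure contains $A(K)$.
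\end{abstract}

\section{Introduction}

Throughout, $K\subset\mathbb C$ is compact, $\|\cdot\|_K$ is the norm of $C(K)$, and $\mathcal P$ is the space of polynomials in $z$. As usual, $R(K)$ is the uniform closure of the rational functions without poles on $K$, and $A(K)$ consists of the members of $C(K)$ that are analytic on the interior $Int(K)$. We write $B(\lambda,\delta)$ for an open disk, $\D=B(0,1)$, and $dA$ for area measure. Given $F=(F_1,\dots,F_N)$ with entries in $L^t(dA|_K)$, $1\le t<\infty$, or in $C(K)$, put
\begin{align*}
P^t(1,F,K)&=\text{the closure of }\mathcal P+\textstyle\sum_j\mathcal PF_j\text{ in }L^t(dA|_K),\\
HP(F,K)&=\text{the closure of }R(K)+\textstyle\sum_j\mathcal PF_j\text{ in }C(K).
\end{align*}
A point $\lambda$ is a \emph{bounded point evaluation} for $P^t(1,F,K)$ if
\[
\sum_{j=0}^N|p_j(\lambda)|\le C\Big\|p_0+\sum_{j=1}^Np_jF_j\Big\|_{L^t(dA|_K)},\qquad p_j\in\mathcal P,
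\]
and for $HP(F,K)$ if
\[
\sum_{j=1}^N|p_j(\lambda)|\le C\dist\Big(\sum_{j=1}^Np_jF_j,\,R(K)\Big),\qquad p_j\in\mathcal P,
\]
the distance being taken in $C(K)$. It is an \emph{analytic} bounded point evaluation if one constant $C$ serves for all points near $\lambda$.

For a set $E$, the analytic capacity $\gamma(E)$ is the supremum of $|f'(\infty)|=\lim_{z\to\infty}|zf(z)|$ over the functions $f$ that are analytic and bounded by $1$ off some compact subset of $E$ and vanish at $\infty$. Admitting only functions that are continuous on the sphere gives the continuous analytic capacity $\alpha(E)$. We set
\[
\theta(\lambda)=\liminf_{\delta\to0}\frac{\gamma(B(\lambda,\delta)\setminus K)}{\delta}.
\]
By Curtis's criterion \citep[Theorem VIII.4.1]{G}, $\theta(\lambda)=0$ at every nonpeak point of $R(K)$. By Bishop's theorem such points exist whenever $R(K)\ne C(K)$.

The modern study of bounded point evaluations starts with the coloring scheme of \citet{T91}. \citet{B06} and \citet{ARS} combined that scheme with the semiadditivity of $\gamma$, due to \citet{To}. Lemma B of \citet{ARS} gives an absolute $\epsilon_0>0$ such that $|p(0)|\le C\int_{\D\setminus E}|p|\,dA$ for $p\in\mathcal P$ whenever $\gamma(E)<\epsilon_0$. In this form it remains a basic tool; see \citet{P26} for a recent application. \citet{BM} showed that the polynomials have a bounded point evaluation in $L^t(dA|_K)$ if $R(K)\ne C(K)$.

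The work closest to ours is \citet{Y19}. Theorem 1 there extends Lemma B to the generators $\bar z,\dots,\bar z^N$, under the assumption $\gamma(B(\lambda_0,\delta)\setminus K)<\epsilon_N\delta$ with a small constant $\epsilon_N$ obtained by induction on $N$. Theorem 2 there shows that a nonpeak point $\lambda_0$ is an analytic bounded point evaluation for both spaces above, provided that the $F_j$ are polyanalytic near $\lambda_0$ and that
\[
W=\det[\db^iF_j]_{1\le i,j\le N}
\]
does not vanish at $\lambda_0$. We shall find the exact capacity threshold, dispense with polyanalyticity, and allow $W$ to vanish.

\begin{Definition}
The system $F$ is nondegenerate on a compact set $X$ if there is an integer $M\ge0$ such that the $F_j$ are of class $C^{N+M}$ near $X$ and, at each point of $X$, some partial derivative of $W$ of order at most $M$ is nonzero.
\end{Definition}

For $M=0$ this says that $F\in C^N$ and $W\ne0$ on $X$. For $F\in C^\infty$ it says that $W$ has no zero of infinite order on $X$. When $F$ is given only on $K$, we call it nondegenerate (or real analytic) at $\lambda$ if near $\lambda$ it is the restriction of such a system. In the $L^1$ estimates we allow $N=0$, with $W=1$.

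\begin{Theorem}\label{T1}
Let $F$ be nondegenerate on a compact set $X\subset\bar B(\lambda_0,\delta)$, and let $r,\kappa\ge0$ satisfy
\[
r+4\kappa<1.\tag{1-1}
\]
There is a constant $C$ with the following property. If $K\subset X$ is compact and
\[
\gamma(B(\lambda_0,\delta)\setminus K)\le\kappa\delta,\tag{1-2}
\]
then, for $|\lambda-\lambda_0|\le r\delta$ and all functions $p_j$ analytic near $\bar B(\lambda_0,\delta)$,

(1) $\displaystyle\quad\sum_{j=0}^N|p_j(\lambda)|\le C\int_K\Big|p_0+\sum_{j=1}^Np_jF_j\Big|\,dA$;

(2) $\displaystyle\quad\sum_{j=1}^N|p_j(\lambda)|\le C\dist\Big(\sum_{j=1}^Np_jF_j,\,R(K)\Big)$.
\end{Theorem}

Take $F_j=\bar z^j$ and $X=\bar\D$, and make the substitution $z\mapsto\lambda_0+\delta z$, which multiplies the coefficient of $\bar z^N$ by $\delta^N$. This gives the following.

\begin{Corollary}\label{C1}
If $K\subset\bar B(\lambda_0,\delta)$ and (1-1), (1-2) hold, then for $p_j\in\mathcal P$ and $|\lambda-\lambda_0|\le r\delta$,
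\begin{align*}
|p_N(\lambda)|&\le\frac{C}{\delta^{N+2}}\int_K\Big|\sum_{j=0}^Np_j\bar z^j\Big|\,dA&&(N\ge0),\\
|p_N(\lambda)|&\le\frac{C}{\delta^{N}}\dist\Big(\sum_{j=1}^Np_j\bar z^j,\,R(K)\Big)&&(N\ge1),
\end{align*}
where $C$ depends only on $N$, $r$ and $\kappa$.
\end{Corollary}

Yang's theorem concerns $r=1/2$, so his $\epsilon_N$ may be any number below $1/8$, whatever $N$ is. The case $N=r=0$ shows that in Lemma B one may take any $\epsilon_0<1/4$. (For compact $E$, pass to an open neighborhood of almost the same capacity. For Borel $E$, exhaust it in area by compact subsets.)

Our main result on point evaluations follows from Theorem \ref{T1}.

\begin{Theorem}\label{T2}
Suppose that $F$ is nondegenerate at $\lambda_0\in K$ and that $\theta(\lambda_0)<1/4$, as is the case when $\lambda_0$ is a nonpeak point of $R(K)$. Then $\lambda_0$ is an analytic bounded point evaluation for $P^t(1,F,K)$, $1\le t<\infty$, and for $HP(F,K)$.
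\end{Theorem}

The next proposition shows that these results are sharp with respect to capacity and smoothness, and that zeros of infinite order cannot be allowed in general.

\begin{Proposition}\label{P1}
(1) If $0\le r<1$ and $r+4\kappa\ge1$, both inequalities of Corollary \ref{C1} fail, for every $N$.

(2) There is a set $K\ni0$ with $\theta(0)=1/4$ such that $0$ is not an analytic bounded point evaluation for either space, whatever $F$ is.

(3) Let $K=\bar\D$ and $N\ge1$. Each of the following classes contains a system $F$ for which $0$ is not a bounded point evaluation for either space:

(a) $F\in C^{N-1,1}$, and $|W|$ equals a positive constant almost everywhere;

(b) $F\in C^\infty$, and $W\ne0$ on $K\setminus\mathbb R$.
\end{Proposition}

We turn to uniform approximation. Let $hP(F,K)$ be the uniform closure of $A(K)+\sum\mathcal PF_j$. Problem 2 of \citet{Y19} asks when $HP(F,K)=hP(F,K)$, that is, when $A(K)\subset HP(F,K)$. \citet{T93} proved that $HP(\bar z,K)=C(K)$ forces $R(K)=C(K)$. For one smooth generator $g$ with $\db g\ne0$, Yang showed that the answer to the problem is $A(K)=R(K)$; see \citet{Y95} and the account in \citet{Y19}. Theorem 3 of \citet{Y19} gives the same answer when the $F_j$ are polynomials in $z$ and $\bar z$, and Section 3 of that paper asks whether the result for smooth generators extends to $N>1$. Continuity alone does not suffice, since for every $K$ there is $\phi\in A(K)$ with $HP(\phi,K)=A(K)$ \citep{Y19b}.

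Recall that the inner boundary $\partial_iK$ is what remains of $\partial K$ after the boundaries of the components of $\mathbb C\setminus K$ are removed.

\begin{Theorem}\label{T3}
Let $F_1,\dots,F_N\in C(K)$.

(1) If $F$ is nondegenerate or real analytic at some nonpeak point of $R(K)$, then $HP(F,K)\ne C(K)$.

(2) If at each point of $\partial_iK$ the system $F$ is nondegenerate or real analytic, then $HP(F,K)=hP(F,K)$ if and only if $A(K)=R(K)$.
\end{Theorem}

One might hope that smoothness and the conditions $\db F_j\ne0$ are enough, as they are for $N=1$. This fails for $N=2$ on every set with $A(K)\ne R(K)$.

\begin{Proposition}\label{P2}
For every $K$ there is $a\in C^\infty(\mathbb C)$ such that $\db(a\bar z)\ne0$ on $K$ and $A(K)\subset HP(\bar z,a\bar z,K)$.
\end{Proposition}

The proof of Theorem \ref{T1} borrows several ideas. The division into heavy and light pieces, with short buffers between generations, is Thomson's. Turning a light path into a lower bound for capacity follows \citet{B06} and \citet{ARS}, and defining heaviness by capacity follows \citet{Y19}. In place of the coloring scheme we use a growth iteration in the spirit of \citet{D}. Two further features give the sharp results. First, each generation has three widely separated scales, so that Taylor's formula handles the generators and the errors in Vitushkin's coefficient matching are summable. Second, the buffers are removed by an outer function, at a cost that tends to zero. Semiadditivity is not used.

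Section 2 contains the proofs of Theorems \ref{T1} and \ref{T2} and Proposition \ref{P1}. Theorem \ref{T3} and Proposition \ref{P2} are proved in Section 3.

\section{Bounded Point Evaluations}

We use the following facts from \citet[Chapter VIII]{G}. A disk has capacity equal to its radius. One has $Area(E)\le4\pi\gamma(E)^2$, and $\alpha(E)=\gamma(E)$ for open $E$. If $\Gamma$ is a continuum and $\Phi$ maps the unbounded component of its complement in the sphere conformally onto $\D$ with $\Phi(\infty)=0$, then
\[
\gamma(\Gamma)=|\Phi'(\infty)|\ge\tfrac14\operatorname{diam}\Gamma.\tag{2-1}
\]

For a bounded function $a$ with compact support put
\[
\mathcal Ca(z)=\frac1\pi\int\frac{a(w)}{z-w}\,dA(w).
\]
Then $\db\mathcal Ca=a$ and $(\mathcal Ca)'(\infty)=\frac1\pi\int a\,dA$. Also $\|\mathcal Ca\|_\infty\le2\sigma\|a\|_\infty$ if $a$ is supported in a disk of radius $\sigma$. For $\Delta=B(c,\sigma)$, $\varphi\in C_c^\infty(\Delta)$ and $u\in C(\bar\Delta)$, Vitushkin's operator $T_\varphi u=\varphi u-\mathcal C(u\db\varphi)$ gives a continuous function. It annihilates constants, and
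\[
\db T_\varphi u=\varphi\db u,\quad
\|T_\varphi u\|_\infty\le4\sigma\|\db\varphi\|_\infty\|u\|_{\bar\Delta},\quad
(T_\varphi u)'(\infty)=-\frac1\pi\int u\db\varphi\,dA.\tag{2-2}
\]
The letter $C$ stands for constants whose value may vary.

\begin{Lemma}\label{L1}
With $\Delta$, $\varphi$, $u$ as above and an absolute constant $C$,
\[
\Big|\int u\db\varphi\,dA\Big|\le C\sigma\|\db\varphi\|_\infty\Big(\|u\|_{\bar\Delta}\,\gamma(\Delta\setminus K)+\sigma\dist(u,R(K\cap\bar\Delta))\Big).
\]
\end{Lemma}

\begin{proof}
Let $b$ exceed the distance, and take a rational function $g$ with $|u-g|<b$ on $K\cap\bar\Delta$. By Tietze's theorem there is $v\in C(\bar\Delta)$ with $|v|\le b$ that equals $u-g$ on a relative neighborhood of $K\cap\bar\Delta$. Then $T_\varphi(u-v)$ is analytic off a compact subset of $\Delta\setminus K$, so (2-2) gives
\[
\Big|\int(u-v)\db\varphi\,dA\Big|\le4\pi\sigma\|\db\varphi\|_\infty(\|u\|_{\bar\Delta}+b)\,\gamma(\Delta\setminus K).
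\]
It remains to use $\gamma(\Delta\setminus K)\le\sigma$ and $|\int v\db\varphi\,dA|\le\pi\sigma^2b\|\db\varphi\|_\infty$.
\end{proof}

\begin{Lemma}\label{L2}
For each $k\ge0$ there are $\epsilon\in(0,1)$ and $C$ with the following property. If $\Delta=B(c,\sigma)$, $\gamma(\Delta\setminus K)\le\epsilon\sigma$, and $P$ is a polynomial in $z,\bar z$ of degree at most $k$, then
\begin{align*}
\|\db^iP\|_{\bar\Delta}&\le C\sigma^{-i-2}\int_{K\cap\bar\Delta}|P|\,dA&&(i\ge0),\\
\|\db^iP\|_{\bar\Delta}&\le C\sigma^{-i}\dist(P,R(K\cap\bar\Delta))&&(i\ge1).
\end{align*}
\end{Lemma}

\begin{proof}
Rescale so that $\Delta=\D$, and write $\|\cdot\|=\|\cdot\|_{\bar\D}$. As the space of polynomials is finite dimensional, it suffices to treat $i=0$ in the first inequality and $i=1$ in the second. For the first,
\[
\|P\|\le C\int_\D|P|\,dA\le C\int_{K\cap\bar\D}|P|\,dA+4\pi C\epsilon^2\|P\|,
\]
and the last term is absorbed when $\epsilon$ is small.

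For the second, delete from $P$ the monomials that do not contain $\bar z$. Neither side changes, and now $\|P\|\le C\|\db P\|$. Fix a nonzero $\psi\ge0$ in $C_c^\infty(\D)$ and put $\varphi=\psi\,\overline{\db P}$. Then $\|\db\varphi\|_\infty\le C\|\db P\|$, and Lemma \ref{L1} yields
\begin{align*}
\|\db P\|^2&\le C\int\psi|\db P|^2dA=C\Big|\int P\db\varphi\,dA\Big|\\
&\le C\|\db P\|\big(\epsilon\|\db P\|+\dist(P,R(K\cap\bar\D))\big).
\end{align*}
Again the term with $\epsilon$ is absorbed.
\end{proof}

We now fix the setting for the proof of Theorem \ref{T1}. The substitution $z\mapsto\lambda_0+\delta z$ preserves nondegeneracy, so we take $B(\lambda_0,\delta)=\D$. To treat both parts at once, put $F_0=1$ and
\begin{align*}
J&=\{0,\dots,N\},&\mathcal N(p)&=\int_K\Big|\sum_{j\in J}p_jF_j\Big|\,dA&&\text{for part (1)},\\
J&=\{1,\dots,N\},&\mathcal N(p)&=\dist\Big(\sum_{j\in J}p_jF_j,\,R(K)\Big)&&\text{for part (2)}.
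\end{align*}
Here $p=(p_j)_{j\in J}$ is analytic near $\bar\D$, so its Euclidean length $|p|$ is subharmonic. In both cases the matrix $[\db^iF_j]_{i,j\in J}$ has determinant $W$.

Let $s=N+M$, and let $\epsilon$ be given by Lemma \ref{L2} for $k=3s$. The three scales of generation $n$ are
\[
d_n=2^{-n},\qquad\rho_n=d_n^2,\qquad\sigma_n=d_n^4.
\]
Call the disk $B(c,\sigma_n)$ \emph{heavy} if $\gamma(B(c,\sigma_n)\setminus K)\le\epsilon\sigma_n$, and \emph{light} otherwise. Put
\[
H_n=\{w:\ B(c,\sigma_n)\text{ is heavy for some }c\text{ with }|c-w|\le2\rho_n\}.
\]
The function $c\mapsto\gamma(B(c,\sigma_n)\setminus K)$ is lower semicontinuous, because $\gamma$ is a supremum over compact subsets. Hence $H_n$ is closed.

The next lemma says that if $|p|$ is large at a point of $H_n$, then it is much larger nearby.

\begin{Lemma}\label{L3}
There are $C_1$, $n_0$ and positive numbers $\eta_n\to0$, depending only on $F$ and $X$, such that
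\[
|p(w)|\le C_1\sigma_n^{-s-2}\mathcal N(p)+\eta_n\max_{\bar B(w,d_n)}|p|
\]
whenever $n\ge n_0$, $w\in H_n$ and $\bar B(w,d_n)\subset\D$.
\end{Lemma}

\begin{proof}
Write $\sigma=\sigma_n$ and let $\Lambda$ be the maximum on the right. Below, $o(1)$ denotes quantities that tend to zero as $n\to\infty$, uniformly in $K$, $w$ and $p$.

Choose a heavy disk $\Delta=B(c,\sigma)$ with $|c-w|\le2\rho_n$. It meets $K$, since $\epsilon<1$. So for large $n$, $\bar\Delta$ lies in a fixed compact neighborhood of $X$ on which $F$ is of class $C^s$ and $\sum_{|\beta|\le M}|D^\beta W|$ is bounded below by a positive constant.

Let $q$ be the Taylor polynomial of $p$ at $c$ of degree $2s$. For large $n$ we have $|p|\le\Lambda$ on $B(c,d_n/2)$, and Cauchy's estimates give
\[
\|p-q\|_{\bar\Delta}\le C(\sigma/d_n)^{2s+1}\Lambda=Cd_n^{6s+3}\Lambda=o(1)\sigma^s\Lambda.
\]
Let $Q_j$ be the Taylor polynomial of $F_j$ at $c$, of degree $s$ in $z,\bar z$. The derivatives of order $s$ of $F_j$ are uniformly continuous, so $\|\db^i(F_j-Q_j)\|_{\bar\Delta}=o(1)\sigma^{s-i}$ for $0\le i\le N$. Put
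\[
P=\sum_{j\in J}q_jQ_j,\qquad v_i=\sum_{j\in J}p_j\db^iF_j.
\]
Then $P$ has degree at most $3s$ and $\db^iP=\sum q_j\db^iQ_j$. Therefore
\[
\|\db^iP-v_i\|_{\bar\Delta}\le o(1)\sigma^{s-i}\Lambda,\qquad0\le i\le N.\tag{2-3}
\]
Lemma \ref{L2} and the case $i=0$ of (2-3) show, for either choice of $J$, that
\[
\|\db^iP\|_{\bar\Delta}\le C\sigma^{-i}\big(\sigma^{-2}\mathcal N(p)+o(1)\sigma^s\Lambda\big),\qquad i\in J.
\]
Using (2-3) once more, together with $s-i\ge M$, we get
\[
\|v_i\|_{\bar\Delta}\le C\sigma^{-N-2}\mathcal N(p)+o(1)\sigma^M\Lambda,\qquad i\in J.\tag{2-4}
\]

The function $W$ is of class $C^M$, and the largest coefficient of its Taylor polynomial of degree $M$ at $c$ is bounded below. The maximum modulus of that polynomial on $\bar\Delta$ is thus at least $\sigma^M/C$, while the remainder is $o(1)\sigma^M$. So for large $n$ there is $z\in\bar\Delta$ with $|W(z)|\ge\sigma^M/C$. By Cramer's rule and (2-4),
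\[
|p(z)|\le C\sigma^{-s-2}\mathcal N(p)+o(1)\Lambda.
\]
Finally $|z-w|\le3\rho_n$, so $|p(z)-p(w)|\le C(\rho_n/d_n)\Lambda=o(1)\Lambda$.
\end{proof}

We shall need Beurling's estimate, a consequence of his projection theorem \citep[Section III.9]{GM}. Let $\Gamma$ be a continuum, $\Omega$ the unbounded component of its complement in the sphere, and $\omega$ the harmonic measure of $\Omega$. If $w\in\Gamma$ and $0<a<b\le\frac12\operatorname{diam}\Gamma$, then
\[
\begin{aligned}
\omega(\infty,\partial\Omega\cap\bar B(w,a))&\le C\sqrt{a/b},\\
\omega(z,\partial\Omega\setminus B(w,b))&\le C\sqrt{a/b}\qquad(z\in\Omega\cap B(w,a)),
\end{aligned}\tag{2-5}
\]
with an absolute constant $C$.

\begin{Lemma}\label{L4}
Let $\ell>0$. There are numbers $\tau_m\to0$, depending only on $\ell$ and $\epsilon$, with the following property. If $\Gamma\subset B(0,1-d_m)$ is a continuum of diameter at least $\ell$, and $w_m,\dots,w_k$ are points of $\Gamma$ such that
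\[
\Gamma\subset\bigcup_{n=m}^k\big((\Gamma\setminus H_n)\cup\bar B(w_n,d_n)\big),\tag{2-6}
\]
then $\gamma(\D\setminus K)\ge\ell/4-\tau_m$.
\end{Lemma}

\begin{proof}
We may assume that $m$ is large. Constants in this proof depend only on $\ell$ and $\epsilon$, and $n$ runs from $m$ to $k$.

\emph{Step 1: a nearly extremal function that is small on the buffers.} Let $\Omega$ and $\omega$ be as above, and put
\[
u_n(z)=\omega\big(z,\partial\Omega\cap\bar B(w_n,d_n^{1/2})\big),\qquad u=\sum_n2n\,u_n.
\]
By (2-5), $u_n(\infty)\le Cd_n^{1/4}$, and $u_n\ge1-Cd_n^{1/4}\ge1/2$ on $\Omega\cap B(w_n,2d_n)$. Since $\Omega$ is simply connected, $u$ has a harmonic conjugate $\tilde u$. With $\Phi$ as in (2-1), let $h=\Phi e^{-u-i\tilde u}$ on $\Omega$ and $h=0$ elsewhere. Then $h$ is analytic off $\Gamma$, $h(\infty)=0$, $|h|\le1$, and
\[
|h|\le e^{-n}\text{ on }B(w_n,2d_n),\qquad
|h'(\infty)|\ge\frac\ell4\exp\Big(-C\sum_{n\ge m}nd_n^{1/4}\Big).\tag{2-7}
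\]

\emph{Step 2: smoothing.} Choose smooth functions $\varphi_n,\psi_n$ with values in $[0,1]$ as follows. The function $\varphi_n$ equals $1$ near $\Gamma\setminus H_n$, is supported at distance less than $\rho_n$ from that set, and satisfies $|\db\varphi_n|\le C/\rho_n$. The function $\psi_n$ equals $1$ near $\bar B(w_n,d_n)$, is supported in $B(w_n,2d_n)$, and satisfies $|\db\psi_n|\le C/d_n$. By (2-6), the function
\[
h_1=h\prod_n(1-\varphi_n)(1-\psi_n)
\]
vanishes near $\Gamma$. Hence it is smooth on $\mathbb C$. Also $|h_1|\le1$, and $h_1=h$ near $\infty$. The product rule gives $\db h_1=\sum_n(a_n+b_n)$ with $|a_n|\le|\db\varphi_n|$ and $|b_n|\le|h\,\db\psi_n|$. By Liouville's theorem,
\[
h_1=\sum_n(\mathcal Ca_n+\mathcal Cb_n).
\]
By (2-7), $|b_n|\le Ce^{-n}/d_n$, and $b_n$ is supported in $B(w_n,2d_n)$. Thus
\[
\|\mathcal Cb_n\|_\infty+|(\mathcal Cb_n)'(\infty)|\le Ce^{-n}.\tag{2-8}
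\]

\emph{Step 3: moving the singularities off $K$.} Let $\mathcal S_n$ consist of those squares of a grid of side $\sigma_n$ that meet the support of $\varphi_n$. The center $c_S$ of $S\in\mathcal S_n$ is within $2\rho_n$ of a point of $\Gamma\setminus H_n$. So the disk $\Delta_S=B(c_S,\sigma_n)\supset S$ is light, and it lies in $\D$ because $3\rho_n\le d_m$.

Let $f_S=\mathcal C(a_n\chi_S)$, where $\chi_S$ is the characteristic function of $S$. Since $\sigma_n/\rho_n=\rho_n$, we have $|f_S|\le C\rho_n$ and $|f_S'(\infty)|\le C\rho_n\sigma_n$. As $\Delta_S$ is light, there are a compact set $E_S\subset\Delta_S\setminus K$ and a function $g_S$, analytic off $E_S$, with
\[
g_S(\infty)=0,\qquad g_S'(\infty)=f_S'(\infty),\qquad|g_S|\le C\rho_n.
\]
The maximum principle, applied to $(z-c_S)^2(f_S-g_S)$ outside $\Delta_S$, gives
\[
|f_S(z)-g_S(z)|\le C\rho_n\min\Big(1,\frac{\sigma_n^2}{|z-c_S|^2}\Big),\qquad z\notin E_S.
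\]
The points $c_S$ lie in $\D$ on a lattice of mesh $\sigma_n$. So the minima add up to at most $C\log(1/\sigma_n)$, and off the sets $E_S$ we have
\[
\sum_{S\in\mathcal S_n}|f_S-g_S|\le Cn\rho_n.\tag{2-9}
\]
The finite sum $g=\sum_n\sum_{S\in\mathcal S_n}g_S$ is analytic off a compact subset of $\D\setminus K$, vanishes at $\infty$, and equals
\[
h_1-\sum_n\mathcal Cb_n-\sum_n\sum_{S\in\mathcal S_n}(f_S-g_S).
\]
By (2-8) and (2-9),
\[
|g|\le1+C\sum_{n\ge m}(e^{-n}+n\rho_n),\qquad|g'(\infty)|\ge|h'(\infty)|-C\sum_{n\ge m}e^{-n}.
\]
The sums here and in (2-7) tend to zero as $m\to\infty$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By (1-1) we can choose $\ell$ with $4\kappa<\ell<1-r$. Put $r_1=r+\ell<1$ and $L_n=2C_1\sigma_n^{-s-2}$. Fix $m\ge n_0$ so large that
\[
r_1+2d_m<1,\qquad\ell/4-\tau_m>\kappa,\qquad2\eta_n\le2^{-4(s+2)}\quad(n\ge m).
\]
This choice does not depend on $K$ or $p$. By homogeneity it is enough to prove that $|p(\lambda)|\le L_m$ when $\mathcal N(p)\le1$ and $|\lambda|\le r$. Suppose instead that $|p(\lambda)|>L_m$. We construct a path starting at $z_m=\lambda$.

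Assume that the path has reached a point $z_n$ with $|z_n|<r_1$ and $|p(z_n)|>L_n$. By the maximum principle, the component of $\{z\in\D:|p(z)|>L_n\}$ that contains $z_n$ meets the circle $|z|=r_1$. Join $z_n$ to this circle by an arc in that component. Follow the arc as far as its first point $w_n$ in the closed set $H_n\cup\{|z|=r_1\}$; possibly $w_n=z_n$. The points passed before $w_n$ are outside $H_n$.

If $|w_n|=r_1$, stop. Otherwise $w_n\in H_n$. Let $z_{n+1}$ be a point where $|p|$ attains its maximum on $\bar B(w_n,d_n)$. Lemma \ref{L3} gives
\[
L_n<|p(w_n)|\le\tfrac12L_n+\eta_n|p(z_{n+1})|,
\]
and so $|p(z_{n+1})|>L_n/(2\eta_n)\ge L_{n+1}$. Append the segment $[w_n,z_{n+1}]$ to the path. If $|z_{n+1}|\ge r_1$, stop; if not, repeat the step with $n+1$.

Since $p$ is bounded on $\bar\D$ and $L_n\to\infty$, the construction stops at some step $k$. The resulting path $\Gamma$ lies in $\bar B(0,r_1+d_m)\subset B(0,1-d_m)$, has diameter at least $r_1-r=\ell$, and satisfies (2-6). Lemma \ref{L4} gives $\gamma(\D\setminus K)>\kappa$, contrary to (1-2).
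\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The system $F$ is nondegenerate on $\bar B(\lambda_0,\delta)$ for all small $\delta$. Choose such a $\delta$ for which (1-2) holds with some $\kappa<1/4$, and let $0<r<1-4\kappa$. Apply Theorem \ref{T1} to $K\cap\bar B(\lambda_0,\delta)$. Part (1) and H\"older's inequality give the assertion for $P^t(1,F,K)$. Part (2) gives it for $HP(F,K)$, because functions in $R(K)$ restrict to functions in $R(K\cap\bar B(\lambda_0,\delta))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
(1) Take $\lambda_0=0$, $\delta=1$ and $0<b<1-r$. The capacity of an ellipse is the mean of its semiaxes, and $(1-r-b)/4<\kappa$. So a thin open ellipse $U$ with foci $r+b$ and $1$ has $\gamma(U)\le\kappa$. Let $K=\bar\D\setminus U$ and, with the principal square root,
\[
p(z)=\frac{\sqrt b}{\sqrt b+\sqrt{r+b-z}},\qquad z\notin[r+b,\infty).
\]
By Runge's theorem, $p$ is a uniform limit of polynomials on $K\cup\{r\}$. We have $p(r)=1/2$ and $|p(z)|\le\sqrt{b/|z-r-b|}$. In the function $p(z)(\bar z-r-b)^N$ the coefficient of $\bar z^N$ is $p$. Its norm in $L^1(dA|_K)$ is $O(\sqrt b)$, and so is its norm in $C(K)$ if $N\ge1$. Now let $b\to0$.

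(2) Let $U=\{x+iy:x>0,\ |y|<x^2\}$ and $K=\bar\D\setminus U$. The set $U\cap B(0,\delta)$ contains the interval $(0,\delta)$ and lies within $\delta^2$ of it. Comparison with thin ellipses gives $\theta(0)=1/4$. The complement of $K$ is connected, so for each $\lambda\in U$ there are polynomials that equal $1$ at $\lambda$ and tend to zero uniformly on $K$. Hence no point of $U$ is a bounded point evaluation, and $0\in\bar U$.

(3) By Runge's theorem there are polynomials $q_k$ with $q_k(0)=1$ and $|q_k|\le1/k$ on $\bar\D\cap\{|\operatorname{Im}z|\ge1/k\}$. The function
\[
\beta(y)=\min_{1\le k\le1/y}\frac1{k\|q_k\|_{\bar\D}},\qquad0<y\le1,
\]
is positive, nondecreasing and at most $1$. Take $F_j=\bar z^j$ for $j<N$ and $F_N(z)=\Psi(\operatorname{Im}z)$, where $\Psi(0)=0$ and
\[
|\Psi(y)|\le\beta(|y|),\qquad0<|y|\le1.\tag{2-10}
\]
Then $\|q_kF_N\|_{\bar\D}\le1/k$, so $0$ is not a bounded point evaluation. The matrix defining $W$ is triangular, and $W$ is a nonzero constant multiple of $\Psi^{(N)}(\operatorname{Im}z)$. It remains to choose $\Psi$.

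For (a), let $\Psi_0$ be the $N$-fold primitive, taken from $0$, of the product of the first $N$ Rademacher functions on $[0,1]$. That product is an $N$-fold difference of a characteristic function, so it is orthogonal to the polynomials of degree less than $N$. Hence $\Psi_0,\dots,\Psi_0^{(N-1)}$ vanish at both endpoints. Also $|\Psi_0|\le1$, and $|\Psi_0^{(N)}|=1$ almost everywhere. Divide $\mathbb R\setminus\{0\}$ into compact intervals $I=[y_I,y_I+|I|]$, accumulating only at $0$, so that $\pm1$ are endpoints and $|I|^N\le\min_I\beta(|y|)$ when $I\subset[-1,1]$. Put $\Psi(y)=|I|^N\Psi_0((y-y_I)/|I|)$ on $I$. Then $\Psi\in C^{N-1,1}$, $|\Psi^{(N)}|=1$ almost everywhere, and (2-10) holds.

For (b), a sum of small multiples of bump functions gives $\psi\in C^\infty(\mathbb R)$ with $0<\psi(y)\le\beta(|y|)$ for $0<|y|\le1$. Let $\Psi$ be its $N$-fold primitive from $0$. Then (2-10) holds because $\beta$ is nondecreasing.
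\end{proof}

\section{Uniform Rational Approximation}

We prove Theorem \ref{T3} by means of two lemmas, and then construct the example in Proposition \ref{P2}. The first lemma reduces real analytic systems to nondegenerate ones.

\begin{Lemma}\label{L5}
If $F$ is real analytic at $\lambda$, there is a possibly empty system $G=(G_1,\dots,G_k)$, nondegenerate at $\lambda$, such that near $\lambda$
\[
F_j=h_{j0}+\sum_{i=1}^kh_{ji}G_i,\qquad1\le j\le N,
\]
with analytic functions $h_{ji}$.
\end{Lemma}

\begin{proof}
Take $\lambda=0$. Let $\mathcal O=\mathbb C\{z\}$ and $\mathcal R=\mathbb C\{z,\bar z\}$ be the rings of convergent power series. The $\mathcal O$-module $\mathcal R/\mathcal O$ is torsion free, since $hf\in\mathcal O$ with $0\ne h\in\mathcal O$ implies $\db f=0$. As $\mathcal O$ is a principal ideal domain, the submodule generated by the $F_j$ is free. Let $G_1,\dots,G_k$ represent a basis.

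The germs $\db G_i$ are linearly independent over $\mathcal O$, hence over its field of fractions. That field is the field of constants of the derivation $\db$ on the fractions of $\mathcal R$, because a meromorphic germ in two variables that does not depend on the second is a meromorphic germ in the first. Elements of a differential field are linearly independent over the constants if and only if their Wronskian is nonzero \citep[Chapter III]{K}. Thus $\det[\db^iG_j]$ is a nonzero power series, and $G$ is nondegenerate at $0$.
\end{proof}

The same criterion shows that nondegeneracy is necessary in Theorem \ref{T1} for real analytic systems and small disks. Indeed, if $W\equiv0$ near $\lambda$, there are analytic germs $p_j$, not all zero, for which $\sum p_jF_j$ is analytic. After division by a power of $z-\lambda$, they do not all vanish at $\lambda$.

\begin{Lemma}\label{L6}
Let $\lambda\in K$ satisfy $\theta(\lambda)<1/4$, and let $F$ be nondegenerate or real analytic at $\lambda$. Let $\mathcal A$ be $A(K)$ or $C(K)$. If $\mathcal A\subset HP(F,K)$, there is a closed disk $D$ centered at $\lambda$ such that $f|_{K\cap D}\in R(K\cap D)$ for all $f\in\mathcal A$.
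\end{Lemma}

\begin{proof}
Let $G=F$ in the nondegenerate case, and otherwise take $G$ from Lemma \ref{L5}. Choose a small disk $D_0=\bar B(\lambda,\delta)$ such that $G$ is nondegenerate on $D_0$, the relations of Lemma \ref{L5} (if used) hold near $D_0$, and $\gamma(B(\lambda,\delta)\setminus K)<\delta/4$. Each $f\in\mathcal A$ is a uniform limit on $K\cap D_0$ of functions
\[
g_n+\sum_jp_{nj}G_j,\qquad g_n\in R(K\cap D_0),\quad p_{nj}\text{ analytic near }D_0.
\]
If $G$ is empty, we are done. Otherwise, by Theorem \ref{T1} (2), there is a smaller concentric closed disk $D$, independent of $f$, on which the vectors $p_n$ converge uniformly. Their limit $\Pi f$ is analytic in $Int(D)$ and does not depend on the approximating sequence. The map $\Pi$ is linear, and
\[
\|\Pi f\|_D\le C\|f\|_K,\qquad f-\sum_j(\Pi f)_jG_j\in R(K\cap D).\tag{3-1}
\]
It suffices to show that $\Pi=0$.

Suppose first that near $\lambda$ the function $f\in\mathcal A$ is the restriction of an analytic function. Since $\theta(\lambda)<1/4$, there is a disk $D_1=\bar B(\lambda,\delta_1)\subset Int(D)$ with $\gamma(B(\lambda,\delta_1)\setminus K)<\delta_1/4$ and $f\in R(K\cap D_1)$. By (3-1), $\sum(\Pi f)_jG_j\in R(K\cap D_1)$. Theorem \ref{T1} (2), applied on $D_1$, shows that $\Pi f$ vanishes near $\lambda$, hence on all of $D$.

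Such functions are dense in $\mathcal A$. To see this, extend any $f\in\mathcal A$ continuously to $\mathbb C$. Take $\varphi\in C_c^\infty(B(\lambda,\sigma))$ equal to $1$ near $\lambda$, with $|\db\varphi|\le C/\sigma$. By (2-2), $f-T_\varphi f$ belongs to $\mathcal A$ and is analytic near $\lambda$, and
\[
\|T_\varphi f\|_\infty\le C\|f-f(\lambda)\|_{\bar B(\lambda,\sigma)}\to0\qquad(\sigma\to0).
\]
Since $\Pi$ is continuous, $\Pi=0$.
\end{proof}

We use Vitushkin's theorem in its pointwise form \citep[Theorem VIII.8.2]{G}. It states that $A(K)=R(K)$ if for each $\lambda\in\partial K$ there is $b\ge1$ with
\[
\limsup_{\delta\to0}\frac{\alpha(B(\lambda,\delta)\setminus Int(K))}{\alpha(B(\lambda,b\delta)\setminus K)}<\infty.\tag{3-2}
\]
The set in the denominator is open, so $\alpha$ may be replaced there by $\gamma$.

\begin{proof}[Proof of Theorem \ref{T3}]
(1) Let $\lambda$ be the given nonpeak point, so that $\theta(\lambda)=0$. If $HP(F,K)=C(K)$, Lemma \ref{L6} gives $\bar z\in R(K\cap\bar B(\lambda,\delta))$ for all small $\delta$. This contradicts the second inequality of Corollary \ref{C1} with $N=1$ and $p_1=1$.

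(2) If $A(K)=R(K)$, the two spaces coincide by definition. Conversely, assume $A(K)\subset HP(F,K)$ and fix $\lambda\in\partial K$. We verify (3-2) with $b=2$. The numerator is at most $\delta$, so this is clear when $\theta(\lambda)>0$.

Suppose that $\theta(\lambda)=0$. If $\lambda$ were on the boundary of a component of $\mathbb C\setminus K$, then for small $\delta$ the set $B(\lambda,\delta)\setminus K$ would contain an arc of diameter at least $\delta/2$, and (2-1) would give $\theta(\lambda)>0$. So $\lambda\in\partial_iK$, and Lemma \ref{L6} provides a disk $D$.

Let $\bar B(\lambda,2\delta)\subset D$, and let $f$ be admissible in the definition of $\alpha(B(\lambda,\delta)\setminus Int(K))$. Then $f\in A(K)$, hence $f\in R(K\cap\bar B(\lambda,2\delta))$. Take $\varphi\in C_c^\infty(B(\lambda,2\delta))$ equal to $1$ on $B(\lambda,\delta)$, with $|\db\varphi|\le C/\delta$. By Liouville's theorem $f=T_\varphi f$. So (2-2) and Lemma \ref{L1} give
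\[
|f'(\infty)|=\frac1\pi\Big|\int f\db\varphi\,dA\Big|\le C\gamma(B(\lambda,2\delta)\setminus K).
\]
Taking the supremum over $f$ proves (3-2).
\end{proof}

For the example we construct a smooth function $a$ such that $\mathcal P+\mathcal Pa$ is dense in $R(K)$. It is a rapidly convergent series of simple fractions, a classical device for generating $R(K)$ by two functions. The deeper analogue for $A(K)$, with a continuous generator, is due to \citet{Y19b}.

\begin{proof}[Proof of Proposition \ref{P2}]
Let $B$ be an open disk containing $K$, and let $z_1,z_2,\dots$ be distinct points that are dense in $B\setminus K$. The functions $1/(z-z_i)$ span a dense subspace of $R(K)$, since the Cauchy transform of a measure on $K$ that annihilates them vanishes off $K$.

For $l\le k$, choose a polynomial $q_{kl}$ that equals $1$ at $z_l$ and $0$ at the other points among $z_1,\dots,z_k$. Choose $a_i\in C_c^\infty(\mathbb C)$ equal to $1/(z-z_i)$ near $K$. Then take $0<\epsilon_i\le2^{-i}$ so small that
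\[
\epsilon_i\|a_i\|_{C^i(\mathbb C)}\le2^{-i-1},\qquad
\epsilon_i|q_{kl}(z_i)|\,\|a_i\|_K\le2^{-i}\quad(l\le k<i).
\]
The function $a=1+\sum\epsilon_ia_i$ is of class $C^\infty$. On $K$ we have $\db a=0$ and $|a|\ge1/2$, so $\db(a\bar z)=a\ne0$ there.

For $q\in\mathcal P$ and $z\in K$,
\[
q(z)a(z)-\sum_i\frac{\epsilon_iq(z_i)}{z-z_i}=q(z)+\sum_i\epsilon_i\frac{q(z)-q(z_i)}{z-z_i},
\]
and the right side is a polynomial. So the sum on the left belongs to $\mathcal P+\mathcal Pa$. For $q=q_{kl}$ it differs from $\epsilon_l/(z-z_l)$ by at most $2^{-k}$ on $K$. Letting $k\to\infty$, we see that the closure of $\mathcal P+\mathcal Pa$ contains every $1/(z-z_l)$, and therefore contains $R(K)$. Consequently
\[
R(K)+\bar zR(K)\subset HP(\bar z,a\bar z,K).
\]
By a theorem of \citet{M}, valid for every compact set, each function in $A(K)$ is a uniform limit on $K$ of functions $f_0+\bar zf_1$ with $f_0,f_1$ analytic near $K$. By Runge's theorem these belong to $R(K)+\bar zR(K)$, and the proposition follows.
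\end{proof}

\end{document}
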